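\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumtheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Large additive energy: a short proof]{A short proof of Shao's theorem on large additive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved that a finite subset of a torsion-free abelian group whose
additive energy is noticeably larger than that of a $(d+1)$-dimensional
ball has a large piece which is dense in a progression of rank $d$. We
give a short proof of this theorem in its general $k$-variable form,
quoting only the qualitative theorems of Freiman and
Balog-Szemer\'{e}di-Gowers. We symmetrize finite fibers directly into
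real intervals, and we use a minimal subset in place of a structure
decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a torsion-free abelian group. A \emph{progression of rank
$r$} in $G$ is a set
\[ Q=\{x_0+n_1x_1+\cdots+n_rx_r:n_j\in\Z,\ 0\leq n_j<N_j\}, \]
and it is \emph{proper} if the $N_1\cdots N_r$ listed elements are
distinct. Freiman's theorem \cite{freiman} places every set of small
doubling in a progression of bounded rank and comparable size. We use
the following standard form of it. A \emph{box with sides
$N_1,\ldots,N_r$} is a product $R\subset\Z^r$ of intervals of integers
of these cardinalities, and $kR$ is its $k$-fold sumset.

\begin{theorem}[Freiman]\label{thm:freiman}
Let $k\geq 1$, and let $A\subset G$ be finite and nonempty with
$|A+A|\leq K|A|$. There are a box $R\subset\Z^r$ containing $0$ and a
homomorphism $\varphi:\Z^r\to G$, injective on $kR$, such that
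$A\subset\varphi(R)$, $r\ll_K1$ and $|R|\ll_{K,k}|A|$.
\end{theorem}

To get this from the usual statement, make the progression symmetric by
taking $x_0$ as a further generator, and enlarge it to a $k$-proper one
by \cite[Corollary 1.11]{john}.

The \emph{additive energy} $e(A)$ is $|A|^{-3}$ times the number of
solutions of $a_1+a_2=a_3+a_4$ in $A$. It is tied to doubling by the
other theorem that we quote; see \cite[Sections 2.5 and 6.4]{tao-vu}.

\begin{theorem}[Balog-Szemer\'{e}di-Gowers]\label{thm:bsg}
If $A\subset G$ is finite and nonempty with $e(A)\geq 1/K$, then some
$A'\subset A$ satisfies $|A'|\gg_K|A|$ and $|A'\pm A'|\ll_K|A|$.
\end{theorem}

The bound for differences follows from the one for sums by Ruzsa's
inequality $|A'||A'-A'|\leq|A'+A'|^2$.

By these two theorems, a set of large energy has a large piece which is
dense in a progression of some bounded rank. Shao \cite{shao} found the
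exact relation between the energy and the rank. Write $e_D$ for the
normalized additive energy of a ball in $\R^D$.

\begin{nonumtheorem}[Shao; special case of Theorem \ref{thm:main}]
If $e(A)\geq e_{d+1}+\epsilon$, then some proper progression $Q$ of rank
at most $d$ satisfies $|Q|\ll_{d,\epsilon}|A|$ and
$|Q\cap A|\gg_{d,\epsilon}|A|$.
\end{nonumtheorem}

The lattice points of a large ball in $\R^{d+1}$ show that $e_{d+1}$
cannot be lowered. Later work of Manners \cite{manners} and of Gowers,
Green, Manners and Tao \cite{ggmt} finds pieces of dimension $O(\log K)$
in sets of doubling $K$, with much better bounds for their size, but it
does not give the sharp threshold. The only earlier proof of Shao's
theorem known to us is the original one. The purpose of this note is to
give a simpler one. The next section contains the full statement and a
comparison of the two arguments.

\section{Statement of results}

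We work in $G$ with counting measure, and in groups $\R^a\times\Z^b$
with the product of Lebesgue and counting measure. In each case $|A|$ is
the measure of $A$. For finite subsets of $G$, or bounded Borel subsets
of $\R^a\times\Z^b$, put
\[ E_k(A_1,\ldots,A_k)=1_{A_1}*\cdots*1_{A_k}(0). \]
In a discrete group this is the number of solutions of
$x_1+\cdots+x_k=0$ with $x_i\in A_i$. For $a_1,\ldots,a_k\geq 0$ put
\[ \Phi_D(a_1,\ldots,a_k)=E_k(B_1,\ldots,B_k), \]
where $B_i\subset\R^D$ is the closed ball of volume $a_i$ centered at
$0$. Unless stated otherwise $k\geq 3$, and implied constants may depend
on $k$, $d$ and $D$.

\begin{theorem}[{\cite[Theorem 2.1]{shao}}]\label{thm:main}
Let $d\geq 1$, $k\geq 3$ and $\epsilon>0$. Let $A_1,\ldots,A_k$ be
finite subsets of a torsion-free abelian group, with nonempty union $X$.
If
\[ E_k(A_1,\ldots,A_k)\geq\Phi_{d+1}(|A_1|,\ldots,|A_k|)+\epsilon|X|^{k-1}, \]
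then some proper progression $Q$ of rank at most $d$ satisfies
$|Q|\ll_\epsilon|X|$ and $|Q\cap X|\gg_\epsilon|X|$.
\end{theorem}

The special case in the introduction comes from the sets $A,A,-A,-A$,
after replacing $Q$ by $-Q$ if necessary.

The quantity $E_k$ is symmetric and monotone in the sets, and it is at
most the product of any $k-1$ of their measures. Consequently, if
$|A_i|\leq m$ for all $i$, then for any sets $A_i'$ we have
\begin{equation}\label{eq:lip}
E_k(A_1,\ldots,A_k)\leq E_k(A_1',\ldots,A_k')+m^{k-2}\sum_{i=1}^k|A_i\setminus A_i'|.
\end{equation}

\subsection{Outline of the proof}

The overall plan is Shao's: pass to a set of small doubling, model it in
a box, and compare with balls to see that the box has at most $d$ long
sides. The comparison consists of two inequalities, which correspond to
Propositions 2.3 and 2.2 of \cite{shao}.

\begin{proposition}[Compact sets]\label{prop:R}
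If $A_1,\ldots,A_k\subset\R^D$ are compact, then
$E_k(A_1,\ldots,A_k)\leq\Phi_D(|A_1|,\ldots,|A_k|)$.
\end{proposition}

\begin{proposition}[Subsets of a box]\label{prop:Z}
Let $r\geq D\geq 1$, and let $R\subset\Z^r$ be a box with sides
$N_1\geq\cdots\geq N_r\geq1$. If $A_1,\ldots,A_k\subset R$, then
\[ E_k(A_1,\ldots,A_k)\leq\Phi_D(|A_1|,\ldots,|A_k|)+\frac{k(2^D|R|)^{k-1}}{N_D}. \]
\end{proposition}

Proposition \ref{prop:R} is classical. It is the Riesz-Sobolev
inequality when $k=3$, and a case of the Brascamp-Lieb-Luttinger
inequality \cite{bll} in general. Since it carries the sharp constant,
we include a proof. The simplification comes from two changes.

The first is in the passage from the lattice to Euclidean space. In
\cite{shao} the sets are compressed within the lattice, the results are
shown to be down-sets, down-sets are shown to be almost invariant under
small shifts, and then points are thickened to cubes. We replace a fiber
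with $m$ points by a \emph{real} interval of length $m+1$. A short
induction shows that this does not decrease $E_k$. After $D$ such steps
the sets already lie in $\R^D$, and Proposition \ref{prop:Z} follows in
one paragraph.

The second is in the reduction to small doubling. In \cite{shao}, as in
the recent work \cite{rsxzz} on a related problem, this uses the
decomposition of Green and Sisask \cite{green-sisask} into many
structured components and a noise term. We pass to a minimal subset that
still has a proportionate excess of energy. It is then enough to split
off one piece, which can be done greedily.

The proof in \cite{shao} also quotes the Hardy-Littlewood rearrangement
theorem and the Hausdorff convergence of Steiner symmetrizations.
Neither is assumed here. Theorems \ref{thm:freiman} and \ref{thm:bsg}
are common to both proofs, the latter entering \cite{shao} through
\cite{green-sisask}, and we use no information about their constants.

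\section{Additive Energy in $\R^D$}

This section sets up symmetrization for discrete and continuous fibers
together, and proves Proposition \ref{prop:R}.

\subsection{The case of one fiber}

Write $I(a)=[-a/2,a/2]\subset\R$. Let $\Gamma$ be either $\Z^m$ or $\R$.
Put $\tau=1$ in the first case and $\tau=0$ in the second.

\begin{lemma}\label{lem:fiber}
For compact sets $A_1,\ldots,A_k\subset\Gamma$ we have
\[ E_k(A_1,\ldots,A_k)\leq E_k\big(I(|A_1|+\tau),\ldots,I(|A_k|+\tau)\big). \]
\end{lemma}

The discrete case is a variant of the inequalities of Hardy-Littlewood
\cite[Chapter X]{hlp} and Lev \cite{lev}; the extra unit of length
removes all questions of parity. The peeling step below is that of the
symmetric chain decomposition of de Bruijn, Tengbergen and Kruyswijk
\cite{btk}. See \cite{mww} for the link between Sperner theory and
rearrangement, and \cite[Lemma 2]{lev-pinchasi} for a related induction
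when $k=3$.

\begin{proof}
First let $\Gamma=\Z^m$, ordered lexicographically. We allow every
$k\geq 1$ and induct on $\sum_i|A_i|$. The claim is trivial if $k=1$ or
if some set is empty. Otherwise put $a=|A_1|$, $b=|A_2|$, $u=\max A_1$
and $v=\min A_2$. The sets $A_1+v$ and $u+A_2$ meet only at $u+v$. So
their union $C$ has $a+b-1$ elements, and
\begin{align*}
E_k(A_1,\ldots,A_k)={}&E_k(A_1\setminus\{u\},A_2\setminus\{v\},A_3,\ldots,A_k)\\
&+E_{k-1}(C,A_3,\ldots,A_k).
\end{align*}
After applying the induction hypothesis to both terms, it remains to
check the pointwise inequality
\[ 1_{I(a)}*1_{I(b)}+1_{I(a+b)}\leq 1_{I(a+1)}*1_{I(b+1)}. \]
Outside $I(a+b)$ the left side vanishes. At $x\in I(a+b)$ both sides
equal $1+\min\big(a,b,\frac{a+b}{2}-|x|\big)$.

Now let $\Gamma=\R$. For $N\geq1$, let $S_i$ be the set of $s\in\Z$ such
that $s/N$ is within $k/N$ of $A_i$. If points $x_i\in A_i$ sum to zero,
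put $s_i=\lfloor Nx_i\rfloor$ for $i<k$ and $s_k=-s_1-\cdots-s_{k-1}$.
Then $s_i\in S_i$ for every $i$. By the discrete case and scaling,
\begin{align*}
E_k(A_1,\ldots,A_k)&\leq N^{1-k}E_k(S_1,\ldots,S_k)\\
&\leq E_k\Big(I\big(\tfrac{|S_1|+1}{N}\big),\ldots,I\big(\tfrac{|S_k|+1}{N}\big)\Big).
\end{align*}
The ratio $|S_i|/N$ is at most the measure of the $(k+1)/N$-neighborhood
of $A_i$, which tends to $|A_i|$ because $A_i$ is compact. Let
$N\to\infty$ and use \eqref{eq:lip}.
\end{proof}

\subsection{The general case}

Let $H=\R^a\times\Z^b$. For a compact set $A\subset H\times\Gamma$, let
$\pi(A)$ be its projection to $H$, and let $A(h)\subset\Gamma$ be its
fiber over $h$. The \emph{symmetrization of $A$ along $\Gamma$} is
\[ A^*=\bigcup_{h\in\pi(A)}\{h\}\times I(|A(h)|+\tau)\ \subset\ H\times\R. \]
For $\Gamma=\R$ this is Steiner symmetrization. For $\Gamma=\Z^m$ it
changes the ambient group. In both cases it preserves inclusions.

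\begin{lemma}\label{lem:sym}
Let $A_1,\ldots,A_k\subset H\times\Gamma$ be compact. Then each $A_i^*$
is compact, $|A_i^*|=|A_i|+\tau|\pi(A_i)|$, and
$E_k(A_1,\ldots,A_k)\leq E_k(A_1^*,\ldots,A_k^*)$.
\end{lemma}

\begin{proof}
Since $A_i$ is compact, the bounded function $h\mapsto|A_i(h)|$ is upper
semicontinuous by Fatou's lemma. As $\pi(A_i)$ is compact, so is
$A_i^*$. Fubini's theorem gives the formula for $|A_i^*|$, and also
\[ E_k(A_1,\ldots,A_k)=\int_{H^{k-1}}E_k\big(A_1(h_1),\ldots,A_k(h_k)\big)\,dh_1\cdots dh_{k-1}, \]
where $h_k=-h_1-\cdots-h_{k-1}$. The integrand vanishes if some fiber is
empty. Otherwise, by Lemma \ref{lem:fiber}, it is at most the
corresponding integrand for the sets $A_i^*$.
\end{proof}

We now choose each direction of symmetrization by averaging. This is a
classical device; compare the appendix of \cite{bll}.

\begin{proof}[Proof of Proposition \ref{prop:R}]
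Let $B_i$ be the centered closed ball of volume $|A_i|$, and fix a
centered closed ball $U$ of positive radius containing all $A_i$ and
$B_i$. Put
\[ \delta_i=|A_i\setminus B_i|=|B_i\setminus A_i|,\qquad\delta=\delta_1+\cdots+\delta_k. \]
Given $v\neq0$, identify $\R^D$ isometrically with $v^\perp\times\R$ and
symmetrize all the $A_i$ along $\R$. This preserves their volumes, keeps
them in $U$, and does not decrease $E_k$.

Suppose that a line parallel to $v$ meets $A_i\setminus B_i$ in length
$p$ and $B_i\setminus A_i$ in length $q$. It meets $A_i^*$ and $B_i$ in
nested intervals, so it meets $A_i^*\setminus B_i$ in length
$\max(p-q,0)=p-\min(p,q)$. It meets
$(A_i\setminus B_i)\cap((B_i\setminus A_i)+v)$ in length at most
$\min(p,q)$. Integrating over these lines gives
\[ |A_i^*\setminus B_i|\leq\delta_i-f_i(v),\quad\text{where }
f_i(v)=\big|(A_i\setminus B_i)\cap((B_i\setminus A_i)+v)\big|. \]
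The function $\sum_if_i$ vanishes outside $U-U$ and has integral
$\sum_i\delta_i^2\geq\delta^2/k$. Hence some $v\neq0$ lowers $\delta$ by
at least $\delta^2/(k|U-U|)$. Repeating this step makes $\delta$ tend to
zero. By \eqref{eq:lip}, the original energy is at most
$E_k(B_1,\ldots,B_k)$.
\end{proof}

As observed in \cite{shao}, it follows that $\Phi_D$ is superadditive:
\begin{equation}\label{eq:super}
\Phi_D(a_1,\ldots,a_k)+\Phi_D(b_1,\ldots,b_k)\leq\Phi_D(a_1+b_1,\ldots,a_k+b_k).
\end{equation}
Indeed, let $A_i$ be the union of a ball of volume $a_i$ centered at $0$
and a ball of volume $b_i$ centered at $t_i$, where
$t_1+\cdots+t_k=0$ and each $t_i$ is so long that the two balls are
disjoint. Then $E_k(A_1,\ldots,A_k)$ lies between the two sides of
\eqref{eq:super}.

\section{Additive Energy in $\Z^r$}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Write $\Z^r=\Z\times\cdots\times\Z\times\Z^{r-D+1}$ as a product of $D$
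factors. Correspondingly $R=R_1\times\cdots\times R_D$, where
$|R_j|\geq N_D$ for all $j$. Symmetrize $A_1,\ldots,A_k$ and $R$ along
each of the $D$ factors in turn. By Lemma \ref{lem:sym}, the $A_i$
become compact sets $A_i'\subset\R^D$ with no smaller energy. They lie
in the set obtained from $R$, namely
\[ R'=I(|R_1|+1)\times\cdots\times I(|R_D|+1), \]
so $|A_i'|\leq 2^D|R|$. At each step a set gains the measure of its
projection, so a subset gains no more than the set containing it.
Therefore
\[ 0\leq|A_i'|-|A_i|\leq|R'|-|R|\leq|R|\big((1+1/N_D)^D-1\big)\leq 2^D|R|/N_D. \]
By Proposition \ref{prop:R}, and then \eqref{eq:lip} for concentric
balls,
\begin{align*}
E_k(A_1,\ldots,A_k)&\leq\Phi_D(|A_1'|,\ldots,|A_k'|)\\
&\leq\Phi_D(|A_1|,\ldots,|A_k|)+k(2^D|R|)^{k-1}/N_D.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Splitting off one structured piece}

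The next lemma takes the place of the decomposition in
\cite[Proposition 3.2]{green-sisask}.

\begin{lemma}\label{lem:split}
Let $W\subset G$ have $m\geq1$ elements, and suppose that
$E_k(W,\ldots,W)\geq\epsilon m^{k-1}$. Then there is a partition
$W=Y\cup Z$, with $|Y|\gg_\epsilon m$ and $|Y+Y|\ll_\epsilon|Y|$, such
that at most $\frac{\epsilon}{2}m^{k-2}|Y|$ solutions of
$x_1+\cdots+x_k=0$ in $W$ have entries in both $Y$ and $Z$.
\end{lemma}

\begin{proof}
Fixing the most popular $x_4,\ldots,x_k$ gives $h\in G$ with
\[ \sum_{x\in W}1_W*1_W(h-x)\geq\epsilon m^2. \]
So $e(W)\geq\epsilon^2$ by the Cauchy-Schwarz inequality. Take
$W'\subset W$ from Theorem \ref{thm:bsg} and put $P=W'\cup(-W')$. For
some $c=c(\epsilon)>0$ we have
\begin{equation}\label{eq:P}
P=-P,\qquad|P\cap W|\geq cm,\qquad|P+P|\ll_\epsilon m.
\end{equation}

Let $\eta=c\epsilon/(2k^2)$. As long as some translate $P+g$ contains
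more than $\eta m$ elements of $W\setminus P$, replace $P$ by
$P+\{-g,0,g\}$. Each step keeps $P$ symmetric, increases $|P\cap W|$ by
more than $\eta m$, and multiplies $|P+P|$ by at most $5$. So the
process stops within $1/\eta$ steps, and \eqref{eq:P} still holds with
the same $c$.

Put $Y=W\cap P$ and $Z=W\setminus P$. The bounds for $|Y|$ and $|Y+Y|$
follow from \eqref{eq:P}. For any $g\in G$, at most $\eta m$ pairs
$(y,z)\in Y\times Z$ satisfy $y+z=g$, since this forces $z\in P+g$. To
count solutions with entries in both sets, choose a position for an
entry in $Y$, a position for an entry in $Z$, and the values of the
other $k-2$ entries. This gives the bound
$k^2\eta m^{k-1}\leq\frac{\epsilon}{2}m^{k-2}|Y|$.
\end{proof}

\subsection{The small doubling case}\label{sec:small}

Suppose, in addition to the hypotheses of Theorem \ref{thm:main}, that
$|X+X|\ll_\epsilon|X|$. Here we argue as in \cite{shao}. Apply Theorem
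\ref{thm:freiman} to $X$, obtaining $R\subset\Z^r$ and $\varphi$. After
adding factors $\{0\}$ to $R$ and permuting coordinates, we may assume
that $r\geq d+1$ and that the sides satisfy $N_1\geq\cdots\geq N_r$.

Since $\varphi$ is injective on $kR$ and $0\in R\subset kR$, the sets
$R\cap\varphi^{-1}(A_i)$ have the same sizes and the same $E_k$ as the
$A_i$. Proposition \ref{prop:Z} with $D=d+1$ gives
\[ \epsilon|X|^{k-1}\ll|R|^{k-1}/N_{d+1}\ll_\epsilon|X|^{k-1}/N_{d+1}. \]
Thus $N_{d+1}\ll_\epsilon1$. As $r\ll_\epsilon1$, also
$N_{d+1}\cdots N_r\ll_\epsilon1$. Fixing the last $r-d$ coordinates
therefore divides $\varphi(R)$ into $O_\epsilon(1)$ proper progressions
of rank $d$. Each has size at most $|R|\ll_\epsilon|X|$, and one of them
contains $\gg_\epsilon|X|$ elements of $X$.

\subsection{The general case}

Let $n=|X|$. For $W\subset X$ define the excess
\[ \Delta(W)=E_k(A_1\cap W,\ldots,A_k\cap W)-\Phi_{d+1}(|A_1\cap W|,\ldots,|A_k\cap W|). \]
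Choose a minimal nonempty $W\subset X$ such that
\begin{equation}\label{eq:W}
\Delta(W)\geq\epsilon n^{k-2}|W|.
\end{equation}
This is possible because $X$ itself satisfies \eqref{eq:W}. We have
\[ \epsilon|W|^{k-1}\leq\epsilon n^{k-2}|W|\leq E_k(W,\ldots,W)\leq|W|^{k-1}. \]
So $|W|\geq\epsilon^{1/(k-2)}n$, and Lemma \ref{lem:split} gives a
partition $W=Y\cup Z$ with $|Y|\gg_\epsilon n$ and
$|Y+Y|\ll_\epsilon|Y|$. By that lemma and \eqref{eq:super},
\[ \Delta(W)\leq\Delta(Y)+\Delta(Z)+\tfrac{\epsilon}{2}n^{k-2}|Y|. \]
As $Z$ is a proper subset of $W$, minimality gives
$\Delta(Z)\leq\epsilon n^{k-2}|Z|$; if $Z$ is empty, both sides are
zero. Comparing with \eqref{eq:W}, we obtain
\[ \Delta(Y)\geq\tfrac{\epsilon}{2}n^{k-2}|Y|\geq\tfrac{\epsilon}{2}|Y|^{k-1}. \]
Thus the sets $A_i\cap Y$ satisfy the hypothesis of Theorem
\ref{thm:main} with $\epsilon/2$ in place of $\epsilon$, and their union
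$Y$ has small doubling. Section \ref{sec:small} provides a proper
progression $Q$ of rank at most $d$ with
\[ |Q|\ll_\epsilon|Y|\leq n,\qquad|Q\cap X|\geq|Q\cap Y|\gg_\epsilon|Y|\gg_\epsilon n. \]
This proves Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{bll}
H.~J. Brascamp, E.~H. Lieb and J.~M. Luttinger,
\emph{A general rearrangement inequality for multiple integrals},
J. Funct. Anal. 17 (1974), 227--237.

\bibitem{btk}
N.~G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk,
\emph{On the set of divisors of a number},
Nieuw Arch. Wiskunde (2) 23 (1951), 191--193.

\bibitem{freiman}
G.~A. Freiman,
\emph{Foundations of a structural theory of set addition},
Transl. Math. Monogr. 37, Amer. Math. Soc., 1973.

\bibitem{ggmt}
W.~T. Gowers, B. Green, F. Manners and T. Tao,
\emph{On a conjecture of Marton},
Ann. of Math. (2) 201 (2025), 515--549.

\bibitem{green-sisask}
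B. Green and O. Sisask,
\emph{On the maximal number of 3-term arithmetic progressions in subsets of $\Z/p\Z$},
Bull. Lond. Math. Soc. 40 (2008), 945--955.

\bibitem{hlp}
G.~H. Hardy, J.~E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{lev}
V.~F. Lev,
\emph{On the number of solutions of a linear equation over finite sets},
J. Combin. Theory Ser. A 83 (1998), 251--267.

\bibitem{lev-pinchasi}
V.~F. Lev and R. Pinchasi,
\emph{Solving $a\pm b=2c$ in elements of finite sets},
Acta Arith. 163 (2014), 127--140.

\bibitem{mww}
M. Madiman, L. Wang and J.~O. Woo,
\emph{Majorization and R\'enyi entropy inequalities via Sperner theory},
arXiv:1712.00913.

\bibitem{manners}
F. Manners,
\emph{Finding a low-dimensional piece of a set of integers},
arXiv:1512.06272.

\bibitem{rsxzz}
\v{Z}. Ran\dj elovi\'c, X. Shao, M.~W. Xu, S. Zhang and Y. Zhou,
\emph{Maximising the number of solutions to linear equations},
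arXiv:2609.06975.

\bibitem{shao}
X. Shao,
\emph{Large values of the additive energy in $\R^d$ and $\Z^d$},
arXiv:1308.2247.

\bibitem{tao-vu}
T. Tao and V. Vu,
\emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{john}
T. Tao and V. Vu,
\emph{John-type theorems for generalized arithmetic progressions and iterated sumsets},
Adv. Math. 219 (2008), 428--449; arXiv:math/0701005.

\end{thebibliography}

\end{document}
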